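\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{proposition}{Proposition}[subsection]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Hit}{\operatorname{Hit}}
\newcommand{\Mod}{\operatorname{Mod}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\der}{\mathrm{d}}

\begin{document}

\title[Equivariant cotangent structures]{Equivariant Cotangent Structures on Products of $\PSL_n(\R)$-Hitchin Components}
\author{Claude}
\date{Autonomous unpublished manuscript}

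\begin{abstract}
Let $\Hit_n$ be the $\PSL_n(\R)$-Hitchin component of a closed surface. We prove that $\Hit_n\times\Hit_n$, with the difference of the two Atiyah-Bott-Goldman forms, is symplectomorphic to $T^*\Hit_n$ by a map that commutes with the whole mapping class group. For $n=2$ this is the known description of the phase space of anti-de Sitter gravity, which comes from minimal surfaces or earthquakes. Our proof uses neither. It produces invariant Liouville forms from non-invariant Darboux charts by maximizing symplectic area over the mapping class group. It also gives an equivariant normal form for every product $\Hit_n\times\Hit_m$.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{History and motivation}
Fix a closed oriented surface $\Sigma$ of genus at least two, with fundamental group $\pi$ and orientation-preserving mapping class group $\Mod$. The Hitchin component $\Hit_n$ is a cell \cite{Hit} on which $\Mod$ acts, preserving the Atiyah-Bott-Goldman symplectic form \cite{G84}. For $n=2$ it is the Teichm\"uller space $\T$, and Wolpert \cite{W85} showed that Fenchel-Nielsen coordinates are Darboux coordinates. Choi, Jung and Kim \cite{CJK} found global Darboux coordinates on $\Hit_3$ through an action-angle principle, which identifies $\Hit_3$ with a cotangent bundle. Sun, Wienhard and Zhang \cite{SWZ,SZ} found Darboux coordinates for all $n$. Bonahon, S\"ozen and Zeybek \cite{BSZ} proved that the form is constant in the Bonahon-Dreyer coordinates \cite{BD} of any maximal lamination.

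Each of these descriptions starts from a pants decomposition or a lamination, and so loses the symmetry. Can a cotangent structure be found that respects $\Mod$? For $\Hit_n$ alone there is a cohomological obstruction (Remark \ref{sharp}). The obstruction cancels on $\Hit_n\times\Hit_n$ with the difference of the two forms.

For $n=2$, this product is the space of globally hyperbolic anti-de Sitter structures on $\Sigma\times\R$, by Mess \cite{Mess}. Krasnov and Schlenker \cite{KS} parametrized it equivariantly by $T^*\T$. Scarinci and Schlenker \cite{ScS} proved that this parametrization, and a second one given by earthquakes, are symplectic up to a constant. For larger $n$, the product is the Hitchin component of $\PSL_n(\R)\times\PSL_n(\R)$, the gauge group of higher spin gravity, and $T^*\Hit_n$ is the analogous space for the flat limit $\PSL_n(\R)\ltimes\mathfrak{sl}_n(\R)$.

Neither proof carries over. The first rests on the uniqueness of an equivariant minimal surface, which fails in higher rank by work of Markovi\'c \cite{Mar} and Sagman-Smillie \cite{SagS}. The second rests on Thurston's earthquake theorem. To our knowledge, no case with $n\ge3$ was known.

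\subsection{Statement of results}
Let $\omega_n$ be the Atiyah-Bott-Goldman form, scaled so that its restriction to the Fuchsian locus $\T\subset\Hit_n$ is $\omega_2$. We write $\omega_n\ominus\omega_m=\mathrm{pr}_1^*\omega_n-\mathrm{pr}_2^*\omega_m$.

\begin{theorem}\label{main}
For every $n\ge2$ there is a $\Mod$-equivariant symplectomorphism
\[
\Phi:(\Hit_n\times\Hit_n,\ \omega_n\ominus\omega_n)\longrightarrow(T^*\Hit_n,\ \omega_{\mathrm{can}}).
\]
Moreover $\Phi(\rho,\rho)$ is the zero covector at $\rho$, and $\Phi(\rho',\rho)=-\Phi(\rho,\rho')$.
\end{theorem}

The two ranks may also differ. Let $N_n\to\T$ be the symplectic normal bundle of $\T$ in $\Hit_n$. Its fiber at a Riemann surface $X$ is $\bigoplus_{k=3}^nH^0(X,K_X^k)$. Let $\nu=N_n\oplus N_m$, with the sign of the second fiberwise form reversed. Denote the resulting form by $\Omega_\nu$, and choose a $\Mod$-invariant symplectic connection $\nabla$ on $\nu$.

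\begin{theorem}\label{normal}
For all $n,m\ge2$, the manifold $(\Hit_n\times\Hit_m,\omega_n\ominus\omega_m)$ is $\Mod$-equivariantly symplectomorphic to the total space of $T^*\T\oplus\nu$ with the form
\[
\der\bigl(\lambda_{\mathrm{can}}+\tfrac12\Omega_\nu(w,\nabla w)\bigr),
\]
where $w$ is the tautological section of the pullback of $\nu$.
\end{theorem}

Taking $m=2$, one opposite copy of Teichm\"uller space is enough to make $\Hit_n$ globally and equivariantly linear over $\T$. Along the way we show that $\Hit_n$ is equivariantly diffeomorphic to $N_n$ (Proposition \ref{tubular}), which gives the second part of the next statement.

\begin{corollary}\label{cor}
The manifold $(\Hit_n\times\Hit_n,\omega_n\ominus\omega_n)$ carries the following structures.
\begin{itemize}
\item A $\Mod$-equivariant Lagrangian fibration over $\Hit_n$ by complete affine spaces, with the diagonal as a section.
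\item A $\Mod$-invariant complex structure for which $\omega_n\ominus\omega_n$ is the real part of a holomorphic symplectic form, and an effective holomorphic Hamiltonian action of $(\mathbb C^*)^{n-2}$ commuting with $\Mod$.
\end{itemize}
\end{corollary}

\begin{remark}\label{sharp}
In genus at least three, the class of $\omega_2$ in $H^2(\T/\Mod;\R)$ is a nonzero multiple of $\kappa_1\neq0$ \cite{W83,AC}. Restricting to $\T$, we see that $\omega_n$ has no invariant primitive. So $\Hit_n$ is not equivariantly a cotangent bundle. Likewise $a\,\omega_n\ominus b\,\omega_m$ has no invariant primitive unless $a=b$.
\end{remark}

Our maps depend on choices. In particular, we do not claim that for $n=2$ they agree with the maps of \cite{KS,ScS}.

\subsection{About the proofs}
A Bonahon-Dreyer chart makes $\Hit_n$ a convex cone in a symplectic vector space. On a product of two such cones we write down two linear Liouville fields. The backward flow of the first moves each point towards the Fuchsian diagonal and decreases the sum of the two squared lengths of every curve. The second is the radial field, along which lengths grow at a controlled rate.

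These fields are not invariant, and gluing their translates by a partition of unity would destroy the inequalities. However, two translates differ by the Hamiltonian field of a symplectic area, and convexity bounds these areas uniformly over $\Mod$. We therefore take a smoothed maximum of the areas. The result is an invariant Liouville field that lies, up to a small error, in the convex hull of the translates (Lemma \ref{glue}). The inequalities survive. Hence compact sets can be compressed into a standard neighborhood and can be expanded indefinitely. A telescope argument then gives the global symplectomorphism (Proposition \ref{recognize}).

Several ingredients are borrowed. The telescope is an idea of Mazur, used in symplectic geometry by Eliashberg and Gromov \cite{EG}. Smoothed maxima are standard in complex analysis \cite{Dem}. For $n=2$ the radial field generates Thurston's stretch lines \cite{Thu}, and convexity of lengths in shear coordinates is proved in \cite{BBFS}. Gupta \cite{Gup} recently proved convexity of Hilbert and translation lengths in Bonahon-Dreyer coordinates, and deduced domination results. We prove the version that we need in the appendix.

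\section{Hitchin components and their affine charts}

\subsection{Definition and properties}
We take $\Hit_n$ to be the component of $\operatorname{Hom}(\pi,\PSL_n(\R))/\mathrm{PGL}_n(\R)$ that contains the Fuchsian representations. Its elements lift to $\SL_n(\R)$ and are absolutely irreducible. For $\gamma\ne1$, the eigenvalues of $\rho(\gamma)$ are real, distinct and of one sign \cite{L06}. The action of $\Mod$ is proper \cite{L08}.

Put $c_n=n(n^2-1)/6$. The form $\omega_n$ is the cup product on $H^1(\pi;\mathfrak{sl}_n(\R))$ defined by $c_n^{-1}\Tr(XY)$. Give $\R^n$ the norm $|a|^2=c_n^{-1}\sum a_i^2$. For $\gamma\neq1$, let $J_\gamma(\rho)\in\R^n$ list the logarithms of the moduli of the eigenvalues of $\rho(\gamma)$ in decreasing order. Set
\[
Q_\gamma=|J_\gamma|^2 .
\]
On $\T$, the function $Q_\gamma$ is half the square of the hyperbolic length of $\gamma$, whatever $n$ is.

\begin{lemma}\label{embed}
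There is a finite set $\F\subset\pi\setminus\{1\}$ such that $J=(J_\gamma)_{\gamma\in\F}$ is a proper embedding of $\Hit_n$ into a Euclidean space.
\end{lemma}
\begin{proof}
Lift $\Hit_n$ continuously to the $\SL_n(\R)$-character variety. The traces of finitely many elements generate the ring of invariant functions \cite{Pro}. They separate points and tangent vectors at absolutely irreducible representations, and they define a proper map \cite{RS}. Each trace is a smooth function of $J_\gamma$.
\end{proof}

We fix one $\F$ that works for both ranks under consideration. Then $Q=\sum_{\gamma\in\F}Q_\gamma$ is proper. Distances and lengths of paths are measured through $J$.

\subsection{Affine charts}
The following proposition contains everything that we use about coordinates. See Appendix \ref{app} for references and the proof.

\begin{proposition}\label{chart}
There is a diffeomorphism of $\Hit_n$ onto an open convex cone $C_n$ in a vector space $V_n$ with these properties.
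\begin{enumerate}
\item[(a)] The form $\omega_n$ has constant coefficients.
\item[(b)] The inclusion $\T=\Hit_2\subset\Hit_n$ is the restriction of a linear embedding of $U:=V_2$ in $V_n$, and $\T=C_n\cap U$.
\item[(c)] For all $\gamma\ne1$ and $k$, the sum $\ell^k_\gamma$ of the first $k$ entries of $J_\gamma$ is convex on $C_n$, and $\ell_\gamma^k(tx)\le t\,\ell^k_\gamma(x)$ for $t\ge1$.
\end{enumerate}
\end{proposition}

Composing this chart with $g^{-1}$, for $g\in\Mod$, gives another chart with the same properties. We call it the \emph{$g$-chart}. It is essential that (c) concerns all curves, because the inequalities below then hold in every $g$-chart.

\subsection{Convexity and the Fuchsian projection}
The subspace $U$ is symplectic. Let $p:V_n\to U$ be the projection along its $\omega_n$-orthogonal complement.

\begin{lemma}\label{convex}
We have $p(C_n)=\T$. For $x,y\in C_n$ and $\gamma\ne1$,
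\begin{align}
Q_\gamma(y)&\ge Q_\gamma(x)+\der Q_\gamma|_x(y-x)+|J_\gamma(x)-J_\gamma(y)|^2,\label{i1}\\
Q_\gamma(tx)&\le t^2Q_\gamma(x)\qquad(t\ge1),\label{i2}\\
Q_\gamma(x)&\ge Q_\gamma(px)+|J_\gamma(x)-J_\gamma(px)|^2.\label{i3}
\end{align}
\end{lemma}
\begin{proof}
Let $a,b\in\R^n$ have sum zero, with $a$ decreasing and with each partial sum of $a$ at most that of $b$. Summation by parts gives $\langle a,b-a\rangle\ge0$, so $|a|\le|b|$. Thus Proposition \ref{chart}(c) gives \eqref{i2}. For $0\le t\le1$ it also gives
\begin{equation}\label{i0}
\begin{split}
Q_\gamma((1-t)x+ty)&\le|(1-t)J_\gamma(x)+tJ_\gamma(y)|^2\\
&=(1-t)Q_\gamma(x)+tQ_\gamma(y)-t(1-t)|J_\gamma(x)-J_\gamma(y)|^2.
\end{split}
\end{equation}
Differentiating at $t=0$ proves \eqref{i1}.

At a Fuchsian $\rho$, split $\mathfrak{sl}_n=\mathfrak{sl}_2\oplus\mathfrak m$ orthogonally for the trace form. Then $H^1(\pi;\mathfrak m)$ is the symplectic complement of $T_\rho\T$. The value of $\der Q_\gamma$ on a cocycle $c$ is $2c_n^{-1}\Tr(L\,c(\gamma))$, where $L$ is the logarithm of the lift of $\rho(\gamma)$ with positive eigenvalues \cite{G86}. Since $L\in\mathfrak{sl}_2$, the form $\der Q_\gamma$ vanishes on $\ker p$ at every point of $\T$. So \eqref{i1} implies \eqref{i3} whenever $px\in\T$.

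Finally, join a point $x_0\in\T$ to $x_1=x$ by a segment $x_t$. The set of $t$ with $px_t\in\T$ is open and contains $0$. It is closed because $Q(px_t)\le Q(x_t)$ on this set and $Q$ is proper. Hence $px\in\T$.
\end{proof}

\begin{lemma}\label{segments}
Let $K\subset\Hit_n$ be compact. All paths that are straight segments in some $g$-chart and have endpoints in $K$ lie in one compact set and have uniformly bounded length.
\end{lemma}
\begin{proof}
The function $Q$ is convex along such a path, and is proper. This gives the compact set. The total variation of a convex function on an interval is at most twice its oscillation. Apply this to the functions $\ell^k_\gamma$ with $\gamma\in\F$, which are linear coordinates for $J$.
\end{proof}

\subsection{The smooth type of the action}
The decomposition $\mathfrak m=\bigoplus_{k=3}^n\operatorname{Sym}^{2k-2}\R^2$ and the Eichler-Shimura isomorphism identify $N_n$ equivariantly with the holomorphic vector bundle of differentials of degrees $3,\dots,n$ over $\T$. For $n=3$ the next result is due to Labourie \cite{L07} and Loftin \cite{Lof}, whose map is canonical.

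\begin{proposition}\label{tubular}
There is a $\Mod$-equivariant diffeomorphism $N_n\to\Hit_n$ that is the identity on $\T$.
\end{proposition}
\begin{proof}
In the $g$-chart, let $R_g(x)=x-px$. This field vanishes on $\T$ and its linearization is the Euler field of $N_n$. By \eqref{i1} and \eqref{i3}, $R_gQ\ge2\dist(\cdot,\T)^2$. Since the action is proper, there is a locally finite partition of unity of the form $\{\chi\circ g^{-1}\}_{g\in\Mod}$. The field $R=\sum(\chi\circ g^{-1})R_g$ is invariant and has the same properties. So each backward trajectory of $R$ stays in a compact set and accumulates on $\T$.

Divide $R$ by $1+\|R\|^2$, using a complete invariant Riemannian metric. The new field is complete and has the same trajectories and linearization. By \cite[Proposition 2.7]{BLM}, a complete field with this linearization is the image of the Euler field under a unique tubular neighborhood embedding $N_n\to\Hit_n$. Uniqueness makes the embedding equivariant. Its image is open, is invariant under the flow, and contains $\T$. The image therefore contains every trajectory.
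\end{proof}

\section{Equivariant symplectic geometry}

\subsection{Definitions and properties}\label{defs}
Let $\Gamma$ be $\Mod$ or $\Mod\times\Z/2$, and let $\sgn:\Gamma\to\{\pm1\}$ be the character with kernel $\Mod$. All actions of $\Gamma$ are proper. A form or function $\beta$ is \emph{equivariant} if $g^*\beta=\sgn(g)\beta$. Symplectic forms are assumed equivariant. A set is \emph{$\Gamma$-compact} if it is the union of the translates of a compact set.

The \emph{Liouville field} of a primitive $\alpha$ of a symplectic form $\Omega$ is defined by $\Omega(Z,\cdot)=\alpha$. It is invariant exactly when $\alpha$ is equivariant, and its flow multiplies $\alpha$ by $e^t$.

On a simply connected manifold, an equivariant closed $1$-form is the differential of an equivariant function. Indeed, if $\der f$ is equivariant then $g\mapsto f\circ g-f$ is a homomorphism $\Mod\to\R$. It is zero because $\Mod$ has finite abelianization. If there is a factor $\Z/2$, we then take the odd part of $f$.

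\subsection{Invariant Liouville fields}

\begin{lemma}\label{glue}
Let $\Mod$ act properly on a simply connected symplectic manifold $(M,\Omega)$, preserving $\Omega$ and a connected submanifold $\Delta$. Let $\alpha$ be a primitive of $\Omega$ that pulls back to zero on $\Delta$, with Liouville field $Z$. Define $A_g$ by
\[
g_*\alpha-\alpha=\der A_g,\qquad A_g|_\Delta=0 .
\]
Suppose that the family $\{A_g\}_{g\in\Mod}$ is uniformly bounded on each compact set. Then on any compact set there are $\Mod$-invariant Liouville fields of $M$ whose values are arbitrarily close, uniformly, to the convex hulls of the sets $\{(g_*Z)(z):g\in\Mod\}$.
\end{lemma}
\begin{proof}
Choose a complete invariant Riemannian metric. Smoothing the distance from a point gives a smooth proper function $f\ge0$ with $\|\der f\|\le2$ \cite{GW}. Put $f_g=f\circ g^{-1}$. Since the action is proper, $f_g\to\infty$ uniformly on compact sets as $g$ leaves the finite subsets of $\Mod$.

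Choose a smooth unbounded function $\chi$ that vanishes on $(-\infty,0]$ and has $\chi'>0$ on $(0,\infty)$. For $\varepsilon>0$, define $A:M\to\R$ implicitly by
\[
\sum_{g\in\Mod}\chi\bigl(A_g-\varepsilon f_g-A\bigr)=1 .
\]
The bound on $A_g$ makes the sum locally finite in the variables $(z,A)$. As a function of $A$, the sum decreases from $\infty$ to $0$, with negative derivative wherever it is positive. So $A$ exists, is unique and is smooth. Differentiating, we get
\begin{equation}\label{hull}
\alpha+\der A=\sum_g\pi_g\,(g_*\alpha-\varepsilon\,\der f_g),\qquad\pi_g\ge0,\quad\sum_g\pi_g=1,
\end{equation}
where $\pi_g$ is proportional to $\chi'(A_g-\varepsilon f_g-A)$.

For $h\in\Mod$ we have $A_{hg}\circ h=A_g-A_{h^{-1}}$, because both sides have the same differential and vanish on $\Delta$. Also $f_{hg}\circ h=f_g$. By uniqueness, $A\circ h=A-A_{h^{-1}}$. Since $h^*\alpha=\alpha+\der A_{h^{-1}}$, the primitive $\alpha+\der A$ is invariant. By \eqref{hull}, its Liouville field differs from $\sum\pi_g\,g_*Z$ by $O(\varepsilon)$ on each compact set.
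\end{proof}

\subsection{A recognition principle}
A \emph{conical model} is a symplectic $\Gamma$-manifold $E$ with an invariant Liouville field whose flow $\mu_t$ is complete, such that $\mu_{-t}$ extends continuously to $t=\infty$ as a retraction onto a simply connected submanifold $\Delta$.

\begin{proposition}\label{recognize}
Let $E$ be a conical model and $M$ a simply connected symplectic $\Gamma$-manifold. Suppose that an equivariant symplectomorphism $\iota$ identifies an invariant neighborhood of $\Delta\subset E$ with an open subset of $M$. Regard $\Delta$ as a subset of $M$ through $\iota$. Assume the following for every $\Gamma$-compact $K\subset M$.
\begin{enumerate}
\item[(E)] For every $T>0$, some invariant Liouville field of $M$ has a flow $\psi_t$ defined on $K$ for $0\le t\le T$.
\item[(C)] For every invariant open set $O\supset\Delta$, there are $T>0$ and an invariant Liouville field of $M$ whose flow $\varphi_{-t}$ is defined on $K$ for $0\le t\le T$, with
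\[
\varphi_{-T}(K)\subset O,\qquad\varphi_{-t}(K\cap\Delta)\subset O\quad(0\le t\le T).
\]
\end{enumerate}
Then $M$ is equivariantly symplectomorphic to $E$.
\end{proposition}

\begin{proof}
Restrict $\iota$ to the set $O$ of points whose entire backward $\mu$-trajectory lies in its domain. This set is open and invariant, satisfies $\mu_{-t}O\subset O$ for $t\geq0$, and deformation retracts to $\Delta$.

Fix equivariant primitives on $E$ and $M$. An \emph{embedding of factor $c$} of a $\Gamma$-compact set $D$ will mean an equivariant open embedding, defined near $D$, that pulls back the primitive of the target to $c$ times the primitive of the source plus the differential of an equivariant function. In a \emph{path} of embeddings, the maps, factors and functions vary piecewise smoothly. By Section \ref{defs}, $\iota$ has factor $1$, and the time $t$ map of any invariant Liouville field has factor $e^t$.

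The velocity of a path $j_s$ of embeddings of factor $1$ is Hamiltonian, with an equivariant Hamiltonian function. Cutting off this function by an invariant bump function gives the following.
\begin{enumerate}
\item[($*$)] There is an equivariant Hamiltonian isotopy $\theta_s$ of the target, with $\Gamma$-compact support, such that $j_s=\theta_s j_0$ near $D$.
\end{enumerate}
Let $D\subset E$ be $\Gamma$-compact. Call an embedding $j:D\to M$ of factor $1$ \emph{standard} if a path of embeddings with factors at most $1$ joins it to $\iota\mu_{-t}$ for large $t$.

\smallskip
\emph{Step 1. A standard embedding of $D$ extends to a standard embedding of any $\Gamma$-compact $D'\supset D$.}
Take $t$ large enough that $\mu_{-t}D'\subset O$. Let $j_s$ be a path from $\iota\mu_{-t}$ to $j$, with factors $e^{-t_s}$, where $t_s\ge0$. By (E), choose $\psi$ defined up to time $\max t_s$ on $\iota\mu_{-t}D'\cup\bigcup_sj_s(D)$. Then $\psi_{t_s}j_s$ is a path of factor $1$ from $\psi_t\iota\mu_{-t}$ to $j$. Let $\theta_s$ be given by ($*$). The map $\theta_1\psi_t\iota\mu_{-t}$ is a standard embedding of $D'$, and it agrees with $j$ near $D$.

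\smallskip
\emph{Step 2. Given a $\Gamma$-compact $K\subset M$, the set $D'$ and the extension can be chosen so that the image contains $K$.}
Fix a path from $\iota\mu_{-t_0}$ to $j$. Enlarge $K$ to contain the images of $D$ along this path, and all the sets $\iota\mu_{-t}D$ with $t_0\le t\le\infty$. Apply (C) to $K$ and $\iota(O)$, and put
\[
i=\mu_T\,\iota^{-1}\varphi_{-T}:K\to E .
\]
This embedding has factor $1$. Its inverse, defined on $i(K)$, is standard, by the path $\varphi_\tau\iota\mu_{-T}$ with $0\le\tau\le T$.

We claim that a path of factor $1$ joins $ij:D\to E$ to the inclusion. First, $ij$ is joined by a path to $i\iota\mu_{-t}$ for every $t\ge t_0$. Next, $\iota\mu_{-\infty}D\subset K\cap\Delta$. So the last condition in (C) and compactness show that, for large $t$, the maps
\[
\mu_T\,\iota^{-1}\varphi_{-\tau}\,\iota\,\mu_{-t},\qquad0\le\tau\le T,
\]
are all defined near $D$. They join $i\iota\mu_{-t}$ to $\mu_{T-t}$. Composing each map of the combined path with the element of the flow $\mu$ that restores factor $1$ proves the claim.

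By ($*$), there is an isotopy $\theta_s$ of $E$ with $\theta_1=ij$ near $D$. Choose $D'$ containing $D$, $i(K)$ and the support of the isotopy. By Step 1, extend $i^{-1}$ to a standard embedding $k$ of $D'$. Each $\theta_s$ preserves $D'$. Hence $k\theta_1$ is a standard embedding of $D'$ whose image contains $K$, and it agrees with $j$ near $D$.

\smallskip
Now start from $D=\emptyset$ and apply Steps 1 and 2 alternately, along exhaustions of $E$ and $M$ by $\Gamma$-compact sets. The union of the resulting embeddings is an equivariant symplectomorphism $E\to M$.
\end{proof}

\section{Liouville fields on a product of Hitchin components}

From now on,
\[
M=\Hit_n\times\Hit_m,\qquad\Omega=\omega_n\ominus\omega_m,\qquad\Delta=\{(X,X):X\in\T\}.
\]
If $n\ne m$, let $\Gamma=\Mod$. If $n=m$, let $\Gamma=\Mod\times\Z/2$, where the second factor exchanges the two copies of $\Hit_n$. For $z=(x_1,x_2)\in M$ put
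\[
S_\gamma(z)=Q_\gamma(x_1)+Q_\gamma(x_2),\qquad S=\sum_{\gamma\in\F}S_\gamma .
\]
The function $S$ is proper and nonnegative.

\subsection{Two linear Liouville fields}
Use the chart of Proposition \ref{chart} on both factors. Write $u_i=px_i$, regarded as a point of either factor, and write $\omega$ for each of the constant forms. Define
\[
Z^e=\tfrac12(x_1,\,x_2),\qquad Z^c=\tfrac12(x_1-u_2,\;x_2-u_1).
\]
They are the Liouville fields of the primitives
\[
\alpha^e=\tfrac12\omega(x_1,\der x_1)-\tfrac12\omega(x_2,\der x_2),\qquad
\alpha^c=\alpha^e+\tfrac12\,\der\bigl(\omega(u_1,u_2)\bigr).
\]
Both primitives pull back to zero on $\Delta$. Their translates by $g\in\Mod$ are given by the same formulas in the $g$-chart.

\begin{lemma}\label{lyap}
For all $g\in\Mod$ and $\gamma\ne1$,
\[
(g_*Z^e)S\le S,\qquad(g_*Z^c)S_\gamma\ge0,\qquad(g_*Z^c)S\ge\dist(\cdot,\Delta)^2 .
\]
\end{lemma}
\begin{proof}
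We compute in the $g$-chart. Differentiating \eqref{i2} at $t=1$ gives the first inequality. By \eqref{i1},
\begin{align*}
2(g_*Z^c)S_\gamma\ge{}&Q_\gamma(x_1)-Q_\gamma(u_2)+|J_\gamma(x_1)-J_\gamma(u_2)|^2\\
&+Q_\gamma(x_2)-Q_\gamma(u_1)+|J_\gamma(x_2)-J_\gamma(u_1)|^2 .
\end{align*}
The value $Q_\gamma(u_j)$ is the same in both factors. So \eqref{i3} yields
\[
2(g_*Z^c)S_\gamma\ge\sum_{i,j=1}^2|J_\gamma(x_i)-J_\gamma(u_j)|^2,
\]
where $J_\gamma(u_j)$ is computed in the $i$th factor. This proves the second inequality. Summed over $\F$, the right side becomes the sum of the squared distances from $z$ to the points $(u_1,u_1)$ and $(u_2,u_2)$ of $\Delta$. This proves the third.
\end{proof}

\begin{lemma}\label{area}
Both $\alpha^c$ and $\alpha^e$ satisfy the boundedness hypothesis of Lemma \ref{glue}.
\end{lemma}
\begin{proof}
Let $z$ range over a compact set, and let $g\in\Mod$. In the $g$-chart, form $u_1,u_2$ and $v=\frac12(u_1+u_2)$. By Lemma \ref{convex}, the points $u_i$, $2u_i$ and $v$ lie in a compact set that does not depend on $g$.

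Let $c$ be the straight segment from $(v,v)$ to $z$ in this chart. Then $A_g(z)=\int_c(g_*\alpha-\alpha)$, for $\alpha=\alpha^c$ or $\alpha^e$. By Lemma \ref{segments}, the integral over $c$ of the fixed form $\alpha$ is bounded independently of $g$. Directly from the formulas,
\[
\int_cg_*\alpha^e=\tfrac12\omega(v,u_1-u_2)=-\tfrac12\omega(u_1,u_2),\qquad\int_cg_*\alpha^c=0 .
\]
It remains to bound $\omega(u_1,u_2)$. Consider the quadrilateral in $\T$ with vertices $u_1,u_2,2u_2,2u_1$, whose sides are straight in the $g$-chart. Every primitive of $\omega_2$ has the same integral around it, namely $-\frac32\omega(u_1,u_2)$. Using one fixed primitive and Lemma \ref{segments}, we see that this number is bounded.
\end{proof}

\begin{corollary}\label{fields}
Let $K_1$ be a sublevel set of $S$, let $\G$ be a finite set of nontrivial elements of $\pi$, and let $\delta>0$. There are $\Gamma$-invariant Liouville fields $Y^e$ and $Y^c$ on $M$ such that, on $K_1$,
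\[
Y^eS\le S+1,\qquad Y^cS\ge\dist(\cdot,\Delta)^2-\delta,\qquad Y^cS_\gamma\ge-\delta\quad(\gamma\in\G).
\]
\end{corollary}
\begin{proof}
The inequalities of Lemma \ref{lyap} pass to convex combinations. So Lemmas \ref{glue} and \ref{area} give $\Mod$-invariant fields with these properties. If $n=m$, average each field with its image under the exchange. The average is a Liouville field, and the inequalities are symmetric.
\end{proof}

\subsection{Expansion and compression}
The fields $Y^c$ satisfy the inequalities only up to an error. The next lemma keeps their backward trajectories from drifting away after they come near $\Delta$.

\begin{lemma}\label{trap}
If $X\in\T$ and $S_\gamma(z)\le S_\gamma(X,X)$ for all $\gamma\ne1$, then $z=(X,X)$.
\end{lemma}
\begin{proof}
Let $v=\frac12(u_1+u_2)$. By \eqref{i0} and \eqref{i3},
\[
2Q_\gamma(v)+\tfrac12|J_\gamma(u_1)-J_\gamma(u_2)|^2+\sum_{i=1}^2|J_\gamma(x_i)-J_\gamma(u_i)|^2\le S_\gamma(z)\le2Q_\gamma(X).
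\]
So no closed geodesic is longer on $v$ than on $X$. By Thurston \cite[Theorem 3.1]{Thu}, $v=X$. The other terms on the left then vanish, and Lemma \ref{embed} gives $x_i=u_i=X$.
\end{proof}

\begin{proposition}\label{EC}
The pair $(M,\Delta)$ satisfies conditions \textup{(E)} and \textup{(C)} of Proposition \ref{recognize}.
\end{proposition}
\begin{proof}
By invariance, it suffices to follow the points of a compact set $K_0$ with $K=\Gamma K_0$. Put $b=\max_{K_0}S$.

For (E), take $Y^e$ from Corollary \ref{fields} with $K_1=\{S\le e^T(b+1)\}$. Along a trajectory starting in $K_0$, we have $S+1\le e^t(b+1)$ while the trajectory is in $K_1$. So it stays in this compact set up to time $T$.

For (C), put $K_1=\{S\le b+1\}$. Fix $y\in\Delta\cap K_1$. For finite $\G$ and $\eta>0$, consider the compact sets
\[
B(y,\G,\eta)=\{z\in K_1:\ S_\gamma(z)\le S_\gamma(y)+2\eta\ \text{ for all }\gamma\in\G\}.
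\]
They form a directed family, and their intersection is $\{y\}$ by Lemma \ref{trap}. So some $B(y,\G_y,\eta_y)$ is contained in $O$. Let
\[
W_y=\{z:\ S_\gamma(z)<S_\gamma(y)+\eta_y\ \text{ for all }\gamma\in\G_y\}.
\]
Finitely many of these open sets cover $\Delta\cap K_1$. Let $W$ be their union, $\G$ the union of the corresponding sets $\G_y$, and $\eta$ the least of the corresponding $\eta_y$. Choose $\delta_0>0$ with $\dist(\cdot,\Delta)^2\ge2\delta_0$ on the compact set $K_1\setminus W$. Put
\[
T=(b+1)/\delta_0,\qquad\delta=\min\{\delta_0,\ 1/(2T),\ \eta/T\},
\]
and take $Y^c$ from Corollary \ref{fields}.

Follow a backward trajectory of $Y^c$ from $K_0$. The function $S$ increases at rate at most $\delta$, so the trajectory exists and stays in $K_1$ up to time $T$. Outside $W$, the function $S$ decreases at rate at least $\delta_0$. Since $S\ge0$, the trajectory must enter one of the chosen sets $W_y$ by time $T$. From then until time $T$, each $S_\gamma$ with $\gamma\in\G_y$ increases by at most $\delta T\le\eta_y$. So the trajectory remains in $B(y,\G_y,\eta_y)\subset O$. This proves the first inclusion in (C). The second follows because points of $K_0\cap\Delta$ start in $W$.
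\end{proof}

\section{Equivariant cotangent structures}

We use Weinstein's neighborhood theorems for Lagrangian and isotropic submanifolds \cite{Wei}. Their proofs by Moser's method are equivariant for proper actions, anti-symplectic elements included, once an invariant metric is chosen.

\subsection{Proof of Theorem \ref{main}}
Let $m=n$ and $E=T^*\Hit_n$. The group $\Mod$ acts on $E$ by cotangent lifts, and $\Z/2$ acts by fiberwise negation. The diagonal of $M$ is Lagrangian, and the exchange acts by $-1$ on its normal bundle. So there is a $\Gamma$-equivariant symplectomorphism $\iota$ from a neighborhood of the zero section of $E$ onto a neighborhood of the diagonal, which is the identity on $\Hit_n$.

Identify $\Hit_n$ with $N_n$ by Proposition \ref{tubular}. Let $\mu_t$ be the cotangent lift of multiplication by $e^{t/2}$ on $N_n$, followed by multiplication of covectors by $e^t$. In coordinates $(X,w)$ from a local trivialization of $N_n$, with dual momenta $(P,\Xi)$,
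\[
\mu_t(X,w,P,\Xi)=(X,\ e^{t/2}w,\ e^tP,\ e^{t/2}\Xi).
\]
This flow commutes with $\Gamma$ and multiplies $\omega_{\mathrm{can}}$ by $e^t$. It makes $E$ a conical model that retracts to $\T$, and $\iota(\T)=\Delta$. By Propositions \ref{recognize} and \ref{EC}, there is a $\Gamma$-equivariant symplectomorphism $\Phi:M\to E$.

Equivariance under $\Z/2$ says that $\Phi(\rho',\rho)=-\Phi(\rho,\rho')$. It also shows that $\Phi$ matches the two fixed sets, which are the diagonal and the zero section. Thus $\Phi$ induces an equivariant diffeomorphism $f$ of $\Hit_n$. Composing $\Phi$ with the cotangent lift of $f^{-1}$ completes the proof. \qed

\subsection{Proof of Theorem \ref{normal}}
Here we use only $\Gamma=\Mod$. Conditions (E) and (C) hold for this group as well, by the proof of Proposition \ref{EC}. Let $E=T^*\T\oplus\nu$. In a local symplectic trivialization of $\nu$, write $\nabla=\der+\sum B_a\,\der X^a$. The primitive in the theorem becomes
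\[
\sum_a\bigl(P_a+\tfrac12\Omega_\nu(w,B_aw)\bigr)\der X^a+\tfrac12\Omega_\nu(w,\der w).
\]
After a change of the coordinates $P_a$ this is a standard primitive, so its differential is symplectic. Its Liouville flow is $\mu_t(X,P,w)=(X,e^tP,e^{t/2}w)$. Hence $E$ is a conical model.

The zero section of $E$ and the submanifold $\Delta\subset M$ are both isotropic copies of $\T$ with symplectic normal bundle $\nu$. The isotropic neighborhood theorem provides $\iota$, and Proposition \ref{recognize} applies. \qed

\subsection{Proof of Corollary \ref{cor}}
The first structure is the pullback of $T^*\Hit_n\to\Hit_n$ by $\Phi$. For the second, Theorem \ref{main} and Proposition \ref{tubular} identify $M$ with $T^*N_n$. The real cotangent bundle of a complex manifold is its holomorphic cotangent bundle with the real part of the canonical form. The group $(\mathbb C^*)^{n-2}$ scales the summands of $N_n$, and we take the cotangent lift of this action. \qed

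\appendix
\section{Bonahon-Dreyer coordinates and convexity}\label{app}

\subsection{Review of the coordinates}
Fix a maximal geodesic lamination of $\Sigma$ with finitely many leaves, and lift it to the universal cover. Its complementary triangles are called \emph{plaques}. A Hitchin representation assigns flags to ideal points, and triples of these flags are positive \cite{L06,FG}.

Bonahon and Dreyer \cite[Section 5]{BD} attach to each pair of leaves a \emph{slithering map} $s(l,l')\in\SL_n(\R)$, which carries the flags at the ends of $l'$ to those at the corresponding ends of $l$. It is continuous in each variable and $s(l,l)=I$. It satisfies $s(l,l'')=s(l,l')s(l',l'')$ when one of the three leaves separates the other two. For two sides of a plaque, it is unipotent and fixes the flag at their common vertex.

The coordinates are of two kinds. The \emph{triangle invariants} of a plaque are the logarithms of the triple ratios of its flags. Next, let $P,P'$ be plaques with facing sides $l,l'$. Their \emph{shears} are the logarithms of the double ratios of four flags: the two at the ends of $l$, the third flag of $P$, and the image under $s(l,l')$ of the third flag of $P'$. These invariants identify $\Hit_n$ with an open convex cone $C_n$ in a finite-dimensional space $V_n$, on which each of them is a linear function \cite[Theorem 0.4]{BD}. The identification is a diffeomorphism and $\omega_n$ is constant in it \cite[Introduction and Theorem 1]{BSZ}. This is Proposition \ref{chart}(a).

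\subsection{A product formula}
The computation inside a plaque is that of Fock and Goncharov \cite[Section 9]{FG}. We regard a basis as a row of vectors, up to a common scalar. If a path crosses a leaf with flags $E$ on the left and $F$ on the right, call $(e_i)$ \emph{adapted} to the leaf if $e_i\in E^{(i)}\cap F^{(n+1-i)}$.

Let a path enter a plaque $P$ through $l_P^-$ and leave through $l_P^+$. Let $b_P^-$ be the basis adapted to $l_P^-$ for which $\sum e_i$ spans the line of the flag at the opposite vertex. Let $b_P^+$ be the basis adapted to $l_P^+$ for which $\sum(-1)^ie_i$ spans the line of the flag at the opposite vertex. Define a unipotent matrix $u_P$ and a diagonal matrix $d_P$ by
\[
s(l_P^+,l_P^-)\,b_P^-=b_P^-u_P,\qquad b_P^+=b_P^-u_Pd_P .
\]
Call a matrix-valued function on $V_n$ \emph{elementary} if it is either diagonal of determinant one with entries $e^{L_i}$, or of the form $I+e^{L}E_{i,i\pm1}$, where the $L_i$ and $L$ are linear functions.

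\begin{lemma}\label{elem}
The matrix $d_P$, suitably scaled, is elementary, and $u_P$ is a product of elementary matrices.
\end{lemma}
\begin{proof}
Reversing the order of the bases if necessary, assume that $l_P^\pm$ share their right endpoint. By positivity, $u_P$ is a totally positive lower unitriangular matrix. Its first column is $(1,\dots,1)$. Let $D_{a,b}$ be its minor with rows $a+1,\dots,a+b$ and columns $1,\dots,b$. Then $D_{a,0}=D_{0,b}=D_{a,1}=1$. Up to inversion, the triple ratios are
\[
\frac{D_{a+1,b}\,D_{a,b-1}\,D_{a-1,b+1}}{D_{a-1,b}\,D_{a,b+1}\,D_{a+1,b-1}},\qquad a,b\ge1,\quad a+b<n .
\]
By induction on $b$ and then on $a$, each $\log D_{a,b}$ is linear in the triangle invariants. Neville elimination writes $u_P$ as a fixed product of matrices $I+tE_{i+1,i}$ whose parameters $t$ are Laurent monomials in the $D_{a,b}$ \cite{GP}. Finally, the first column of $u_P^{-1}$ has entries $(-1)^{i-1}D_{1,i-1}$. So the entries of $d_P$ are proportional to $D_{1,i-1}$.
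\end{proof}

Let $\gamma\ne1$. Choose a plaque $P_0$ that separates $\gamma^{-1}P_0$ from $\gamma P_0$. If the axis of $\gamma$ is not a leaf, any plaque that it crosses will do. Otherwise take a plaque of a fan that accumulates on the axis. Follow a path that crosses the translates $\gamma^kP_0$ in order. Write $l_0=l_{P_0}^+$ and $b=b_{P_0}^+$.

For a later plaque $P$ we have $s(l_0,l_P^-)\,b_P^-=b\,h_P$ with $h_P$ diagonal. The ratios of consecutive entries of $h_P$ are exactly the double ratios that define the shears of $(P_0,P)$. So $h_P$, suitably scaled, is elementary.

Define $a(l)$ by $s(l,l_0)\,b=b\,a(l)$. Then $b_P^-=b\,a(l_P^-)h_P$, and the composition rule gives
\[
a(l_P^+)=a(l_P^-)\,h_Pu_Ph_P^{-1}.
\]
The leaves between $P_0$ and $\gamma P_0$ accumulate only on finitely many lifts of closed leaves, and $a$ is continuous there. Since $\rho(\gamma)b_{P_0}^-=b_{\gamma P_0}^-$, the projective matrix of $\rho(\gamma)$ in the basis $b_{P_0}^-$ is
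\begin{equation}\label{product}
u_{P_0}d_{P_0}\Bigl(\prod_{P_0<P<\gamma P_0}h_Pu_Ph_P^{-1}\Bigr)h_{\gamma P_0}.
\end{equation}
The ordered product is the pointwise limit of the finite products that omit the plaques in shrinking neighborhoods of those lifts.

\subsection{Proof of Proposition \ref{chart}(b) and (c)}
The flags of a Fuchsian representation osculate the Veronese curve $t\mapsto(1,t,\dots,t^{n-1})$. For the plaque with vertices $0,\infty,1$, the matrix $u_P$ has entries $\binom{i-1}{j-1}$, and every $D_{a,b}$ equals $1$. So all triangle invariants vanish. The slithering maps are limits of products of unipotent maps, and are therefore the images of the slithering maps for $n=2$. Each double ratio of four Veronese flags is the corresponding ratio for $n=2$. Hence the coordinates of a Fuchsian representation are an injective linear function of its coordinates in $V_2$. Thus $\T$ is open and closed in the convex set $C_n\cap U$, which proves (b).

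By Lemma \ref{elem} and the Cauchy-Binet formula, each minor of a finite approximation to \eqref{product} is a finite sum $\sum_je^{L_j}$ with linear $L_j$, repetitions allowed. The same is then true of the trace of its $k$th exterior power. A nonzero function $F$ of this form has convex logarithm and satisfies $F(tx)\le F(x)^t$ for $t\ge1$. Both properties pass to positive pointwise limits. So they hold for $\Tr\Lambda^k\rho(\gamma)$, where $\rho(\gamma)$ is lifted to have positive eigenvalues. Since
\[
\ell_\gamma^k=\lim_{j\to\infty}\tfrac1j\log\Tr\Lambda^k\rho(\gamma^j),
\]
this proves (c). \qed

\end{document}
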